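\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\ch{\mathrm{ch}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ks}{K^{\mathrm s}}

\begin{document}

\title[Valuation rings with two unknowns]
{Defining valuation rings of global function fields with two unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Definability, diophantine sets, existential rank, global function
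fields, supersingular elliptic curves, root numbers.}

\begin{abstract}
In 2024 N. Daans proved that a finite intersection of nontrivial valuation
rings of a global field $K$ is diophantine over $K$ with three unknowns but not
with one, and he asked whether two unknowns suffice. We show that they do
whenever $K$ is a global function field containing no primitive twelfth root of
unity. This covers all global fields of characteristic $2$ or $3$, and all those
whose constant field has order $q\not\equiv1\pmod{12}$. For these fields the
least possible number of unknowns is thus exactly two. The proof is
unconditional. It uses a family of quadratic twists of a supersingular elliptic
curve in which only finitely many classes occur in the descent by Frobenius.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a field. A set $D\subseteq K^n$ is \emph{diophantine over $K$ with
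$m$ unknowns} if some polynomial $F\in K[X_1,\ldots,X_n,Y_1,\ldots,Y_m]$
satisfies
\[
 x\in D\iff\exists y_1,\ldots,y_m\in K\ [F(x,y_1,\ldots,y_m)=0]
\]
for all $x\in K^n$. Such sets are the basic objects in the study of Hilbert's
Tenth Problem over $K$. The number of unknowns that a set requires was studied
systematically by N. Daans, P. Dittmann and A. Fehm \cite{DDF}, under the name
of existential rank.

Over a global field, most diophantine definitions are built from definitions of
valuation rings. In 1949 J. Robinson \cite{Rob} defined certain semilocal
subrings of $\Q$ with three unknowns. Valuation rings of all global fields are
diophantine by work of Kim and Roush, Shlapentokh, and Eisentr\"ager; see
\cite[Remark~4.3]{Daans} for references. In 2024 Daans
\cite[Proposition~4.2 and Theorem~2.6]{Daans} proved that three unknowns suffice
for every finite intersection of nontrivial valuation rings of a global field,
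and that one never does. He then asked whether two suffice
\cite[Question~4.5]{Daans}.

Since then Hilbert's Tenth Problem over $\Q$ has been shown to be undecidable
\cite{OAI}, $\Z$ to be diophantine over $\Q$ (see \cite{BB}), and the existential
rank of $\Q$ to be finite \cite{FH}. As far as we know, however, Daans' question
has not been answered for any global field. The definitions with three unknowns
rest on the Hasse principle for quadric surfaces. With two unknowns only curves
are available.

Write $V_K$ for the set of discrete valuations of a global field $K$ with value
group $\Z$. For $v\in V_K$, let $\cO_v\subseteq K$ be the valuation ring and let
$K_v$ be the completion. For a finite set $S\subseteq V_K$, put
\[
 R_S=\bigcap_{v\in S}\cO_v.
\]
Our main result is the following affirmative answer.

\begin{theorem}\label{thm:main}
Let $K$ be a global function field containing no primitive twelfth root of
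unity, and let $S\subseteq V_K$ be finite and nonempty. Then there is a
polynomial $F\in K[X,Y_1,Y_2]$ such that, for all $x\in K$,
\[
 x\in R_S\iff\exists y_1,y_2\in K\ [F(x,y_1,y_2)=0].
\]
No polynomial with only one unknown has this property.
\end{theorem}

If $\F_q$ is the constant field of $K$, the hypothesis says that
$q\not\equiv1\pmod{12}$. The genus of $K$ is arbitrary. We do not settle the
question for number fields, or for function fields with $q\equiv1\pmod{12}$;
Remark \ref{rem:twelve} explains where the hypothesis enters.

Two unknowns also suffice for any system of congruence conditions at finitely
many places, in any number of free variables.

\begin{corollary}\label{cor:open}
Let $K$ and $S$ be as in Theorem \ref{thm:main}, let $n\ge1$, and let $U$ be a
compact open subset of $\prod_{v\in S}K_v^n$. Then $U\cap K^n$ is diophantine
over $K$ with two unknowns.
\end{corollary}

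We shall deduce Theorem \ref{thm:main} from the next proposition, which gives a
test equation separating very small elements from very large ones.

\begin{proposition}\label{prop:test}
Let $K$ and $S$ be as in Theorem \ref{thm:main}. There are a finite set $\Sigma$
with $S\subsetneq\Sigma\subseteq V_K$, an integer $N\ge1$ and a polynomial
$G\in K[X,Y_1,Y_2]$ such that the following hold for all $t\in K$.

{\rm(a)} If $w(t)\ge N$ for all $w\in\Sigma$, then $G(t,Y_1,Y_2)$ has a zero in
$K^2$.

{\rm(b)} If $v(t)\le-N$ for some $v\in S$, then $G(t,Y_1,Y_2)$ has no zero in
$K^2$.
\end{proposition}

Here is the plan of the proof. Let $p=\ch(K)$. We take a supersingular elliptic
curve over $K$ with root number $-1$, and twist it by a quadratic character
depending on $t^p$. For small $t$ the twist again has root number $-1$, and so
has positive rank. Descent by Frobenius attaches to each of its points an exact
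differential. Since $t^p$ has derivative zero, we can show that this
differential is given by one of finitely many formulas, fixed independently of
$t$. This holds however many places of bad reduction the twist has. Each formula
defines a plane curve, and we arrange that none of these curves has a point when
$t$ is large at a place of $S$.

Several ingredients are due to others. Descent by Frobenius was developed by
J. F. Voloch \cite{Vol} and D. Ulmer \cite{U91}. Families of twists with constant
root number were used by J. W. S. Cassels and A. Schinzel \cite{CS}.
B. Conrad, K. Conrad and H. Helfgott \cite{CCH} used inseparable dependence on
the parameter to control root numbers in families. Rational points on twists of
rank one serve to test local conditions over $\Q$ in \cite{OAI} and
\cite[Section~2]{BB}; the test in \cite{BB} has three unknowns. Saving an unknown
by taking a finite disjunction over constants is a device used by Z.-W. Sun
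\cite[Sections~3 and~4]{Sun}, who calls it freezing. There the finiteness comes
from local compactness, and here it comes from Lemmas \ref{lem:freeze} and
\ref{lem:freeze2}.

We need the following known case of the Birch and Swinnerton-Dyer conjecture.

\begin{theorem}[Tate, Milne]\label{thm:BSD}
Let $E$ be an elliptic curve over a global function field $K$ whose
$j$-invariant is constant. Then the rank of $E(K)$ equals the order of vanishing
of $L(E,s)$ at $s=1$. In particular, $E(K)$ is infinite if the root number of $E$
is $-1$.
\end{theorem}

See \cite{Milne} and \cite[Lecture~1, Theorem~12.2]{U11}.

From now on, $K$ and $S$ are as in Theorem \ref{thm:main}, $p=\ch(K)$, and $\Ks$
is a separable closure of $K$. We write $K^{(p)}$ for the subfield of $p$th
powers, and $K^{(4)}$ for the subfield of fourth powers when $p=2$. Fix
$z\in K\setminus K^{(p)}$ and put $a'=da/dz$. This derivation extends to $\Ks$ and
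to each $K_w$, and on each of these fields its kernel consists of the $p$th
powers.

For $w\in V_K$ with uniformizer $\pi$, put $\delta_w=w(dz/d\pi)$. Then
$\delta_w=0$ for almost all $w$. Laurent expansion in $\pi$ shows that, for
$a\in K_w$,
\begin{equation}\label{eq:der}
 w(a')\ge w(a)-1-\delta_w,
 \qquad\text{and}\qquad
 w(a')\ge-\delta_w\ \text{ if }\ w(a)\ge0.
\end{equation}

\section{Supersingular curves with root number $-1$}

For an elliptic curve $E$ over $K$, let $W(E)=\prod_wW_w(E)$ be its root number,
written as the product of the local root numbers $W_w(E)\in\{\pm1\}$. By a
\emph{quadratic character} we mean a continuous homomorphism
$\chi:\operatorname{Gal}(\Ks/K)\to\{\pm1\}$, possibly trivial. We denote by
$\chi_w$ the corresponding character of $K_w^\times$, and by $E^\chi$ the twist of
$E$ by $\chi$. Finitely many of the $\chi_w$ can be prescribed at will, by weak
approximation applied to a Kummer or Artin--Schreier equation.

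\begin{lemma}\label{lem:twist}
Let $B$ be the set of places of bad reduction of $E$. Then
\begin{equation}\label{eq:twist}
 W(E^\chi)W(E)=\prod_{w\in B}W_w(E^\chi)W_w(E)\chi_w(-1).
\end{equation}
If $\chi_w$ is unramified, the factor at $w$ equals $\chi_w(\pi)^{n}$, where $\pi$
is a uniformizer and $n$ is the conductor exponent of $E$ at $w$.
\end{lemma}

\begin{proof}
We use the standard formulas for local constants \cite[\S3.4]{Tate}. For
$w\notin B$ they give $W_w(E)=1$ and $W_w(E^\chi)=\chi_w(-1)$. Since
$\prod_w\chi_w(-1)=1$, we obtain \eqref{eq:twist}. For unramified $\chi_w$ we have
$\chi_w(-1)=1$, and the same formulas give $W_w(E^\chi)=\chi_w(\pi)^nW_w(E)$.
\end{proof}

When $p\ge5$ we also use Rohrlich's formula, in the form given in
\cite[Theorem~3.1]{CCH}. Suppose that $E$ has potentially good reduction at $w$.
Let $\Delta$ be its discriminant, let $e=12/\gcd(w(\Delta),12)$, and let $\eta$ be
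the quadratic residue character of the residue field. Then
\begin{equation}\label{eq:Rohrlich}
 W_w(E)=\begin{cases}
 1&\text{if } e=1,\\
 \eta(-1)&\text{if } e\in\{2,6\},\\
 \eta(-3)&\text{if } e=3,\\
 \eta(-2)&\text{if } e=4.
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:curve}
There is a supersingular elliptic curve $E$ over $K$ with $W(E)=-1$.
\end{proposition}

\begin{proof}
It suffices to find a supersingular curve $E$, a bad place $w$ and a local
character $\chi_w$ for which the factor at $w$ in \eqref{eq:twist} is $-1$. Indeed,
take $\chi$ with this component at $w$ and with trivial component at the other bad
places. Then $E$ and $E^\chi$ are both supersingular and have opposite root
numbers.

Choose $w$ of odd degree. This is possible because the degrees of the places of
$K$ have greatest common divisor $1$. Let $\pi\in K$ satisfy $w(\pi)=1$.
\medskip

{\it Case} 1. $p\in\{2,3\}$.
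\medskip

Let $E$ be given by
\[
 y^2+\pi y=x^3+\pi x\quad(p=2),\qquad\qquad y^2=x^3+\pi x+\pi\quad(p=3).
\]
Then $j(E)=0$, so $E$ is supersingular. Apply Tate's algorithm
\cite[Chapter~IV, \S9]{Sil} at $w$. For $p=2$ we have $w(\Delta)=4$, $a_6=0$ and
$w(b_8)=2$, so the reduction has type III. For $p=3$ we have $w(\Delta)=3$ and
$w(a_6)=1$, so it has type II. In both cases the conductor exponent is $3$, by
Ogg's formula \cite[Chapter~IV, \S11]{Sil}. By Lemma \ref{lem:twist}, the
nontrivial unramified $\chi_w$ gives the factor $-1$.
\medskip

{\it Case} 2. $p\ge5$.
\medskip

Since $q\not\equiv1\pmod{12}$, we have $q\equiv2\pmod3$ or $q\equiv3\pmod4$. The
same congruence then holds for $p$, and for the order of the residue field of
$w$. Let $\chi_w$ correspond to $K_w(\sqrt\pi)$, so that $\chi_w(-1)=\eta(-1)$.

If $q\equiv2\pmod3$, the curve $E:y^2=x^3+\pi$ is supersingular. It has $e=6$, and
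its twist $y^2=x^3+\pi^4$ has $e=3$. By \eqref{eq:Rohrlich} the factor at $w$ is
$\eta(-3)\eta(-1)^2=-1$.

If $q\equiv3\pmod4$, the curve $E:y^2=x^3+\pi x$ is supersingular. Both it and its
twist $y^2=x^3+\pi^3x$ have $e=4$. The factor at $w$ is $\eta(-2)^2\eta(-1)=-1$.
\end{proof}

\begin{remark}\label{rem:twelve}
This is the only use of the hypothesis on roots of unity, and Proposition
\ref{prop:curve} fails without it. If $q\equiv1\pmod{12}$, only places with $e=4$
can contribute $-1$ in \eqref{eq:Rohrlich}. They occur only for curves
$y^2=x^3+Ax$, at the places where $w(A)$ is odd. These places have even total
degree, so their contributions multiply to $1$.
\end{remark}

\section{Points outside the image of Frobenius}

Fix $E$ as in Proposition \ref{prop:curve}. It has an affine equation
\[
 y^2=g_0(x)\quad(p\ne2),\qquad\qquad y^2+y=g_0(x)\quad(p=2),
\]
with $g_0\in K[X]$ of degree $3$. For $p=2$ this follows by rescaling $y$ in a
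Weierstrass equation, since $a_1=0$ and $a_3\ne0$ on a supersingular curve.

For $i=1,2$, let $g_i$ be obtained by raising the coefficients of $g_0$ to the
power $p^i$. Let $E_i$ be the corresponding elliptic curve, and put $E_0=E$. We
have the Frobenius isogenies
\[
 \Fr:E_{i-1}\longrightarrow E_i,\qquad(x,y)\longmapsto(x^p,y^p).
\]
For a quadratic character $\chi$, set
\[
 E_i(\chi)=\{P\in E_i(\Ks):\ \sigma P=\chi(\sigma)P
 \text{ for all }\sigma\in\operatorname{Gal}(\Ks/K)\}.
\]
This group is isomorphic to $E_i^\chi(K)$, and hence is finitely generated.

\begin{lemma}\label{lem:point}
Suppose that $\chi_w$ is trivial at every place $w$ of bad reduction of $E$. Then,
for some $i\in\{1,2\}$, there is a point $P\in E_i(\chi)$ with
$P\notin\Fr(E_{i-1}(\Ks))$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:twist} gives $W(E^\chi)=-1$. A supersingular curve has constant
$j$-invariant, so $E_0(\chi)$ is infinite by Theorem \ref{thm:BSD}.

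On $\Ks$-points, $\Fr$ is an injective homomorphism commuting with the Galois
action. Thus $\Fr(Q)\in E_i(\chi)$ implies $Q\in E_{i-1}(\chi)$. If the lemma were
false, the map $\Fr^2:E_0(\chi)\to E_2(\chi)$ would therefore be surjective. As $E$
is supersingular, multiplication by $p$ on $E$ is $\Fr^2$ followed by a
$K$-isomorphism $E_2\to E$. Hence we would have $pE_0(\chi)=E_0(\chi)$, which is
impossible for an infinite finitely generated abelian group.
\end{proof}

\section{The test equation in the case $\ch(K)\ne2$}

In this section $p$ is odd, and we put $m=(p-1)/2$.

\begin{lemma}[Descent by Frobenius]\label{lem:descent}
There are polynomials $\rho_1,\rho_2\in K[X]$ and integers $c_w\ge0$
$(w\in V_K)$, almost all zero, with the following property. Let $i\in\{1,2\}$,
$d\in K^\times$ and $x,y\in K$ satisfy $dy^2=g_i(x)$, and put
\begin{equation}\label{eq:h}
 h=d^{-m}\bigl(d^{m+1}y\rho_i(x)\bigr)'.
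\end{equation}
Then $h=0$ if and only if $(x,y\sqrt d)\in\Fr(E_{i-1}(\Ks))$. Moreover,
\begin{equation}\label{eq:hbound}
 w(h)\ge\left\lfloor\frac{w(d)}2\right\rfloor-c_w\qquad\text{for all }w\in V_K.
\end{equation}
\end{lemma}

\begin{proof}
We may treat each $i$ separately and then take the larger of the two values of
$c_w$. The kernel of $\Fr:E_{i-1}\to E_i$ is a group scheme of height one. Its Lie
algebra has dimension one, and has zero $p$-operation because the Hasse invariant
vanishes. So this kernel is isomorphic to $\alpha_p$ over $K$. Recall that
\[
 H^1_{\mathrm{fppf}}(\operatorname{Spec}A,\alpha_p)=A/\{a^p:a\in A\}
\]
for every $K$-algebra $A$. Composing the coboundary map
$E_i(\Ks)\to H^1_{\mathrm{fppf}}(\Ks,\alpha_p)$ with the derivation, we obtain a
homomorphism
\[
 \nu:E_i(\Ks)\longrightarrow\Ks
 \qquad\text{with kernel }\Fr(E_{i-1}(\Ks)).
\]
On each of the three standard affine charts $U$ of the plane cubic $E_i$, the
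$\alpha_p$-torsor $E_{i-1}\to E_i$ is represented by a polynomial $R_U$ over $K$ in
the coordinates of that chart. Hence
\begin{equation}\label{eq:chart}
 \nu(P)=R_U(P)'\qquad\text{for }P\in U(\Ks).
\end{equation}

On the chart $Y^2=g_i(X)$, write $R_U=r(X)+Y\rho_i(X)$ with $r,\rho_i\in K[X]$. For
$P=(x,y\sqrt d)$ we get
\[
 \nu(P)=\frac{\nu(P)-\nu(-P)}2=\bigl(\sqrt d\,y\rho_i(x)\bigr)'.
\]
Multiply by $(\sqrt d)^p=d^m\sqrt d$, whose derivative is zero. This yields
$h=\sqrt d\,\nu(P)$ and proves the first assertion.

Choose integers $n_w\ge0$, almost all zero, such that the coefficients of the
three polynomials $R_U$ have valuation at least $-n_w$. Extend $w$ to
$L=K(\sqrt d)$. The point $P$ has $w$-integral coordinates in one of the charts.
So \eqref{eq:chart} gives $\nu(P)=b'$ for some $b\in L$ with $w(b)\ge-n_w$.

The ramification index $e\in\{1,2\}$ is prime to $p$. If $\pi$ and $\varpi$ are
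uniformizers of $K$ and $L$ at $w$, we thus have $w(d\pi/d\varpi)=1-1/e$, and
\[
 w(b')=w(db/d\varpi)-(1-1/e)-\delta_w.
\]
In all cases this is at least $-n_w-1-\delta_w$, so \eqref{eq:hbound} holds with
$c_w=n_w+1+|\delta_w|$. If $n_w=\delta_w=0$, then $db/d\varpi$ is integral, and
hence $w(h)\ge(w(d)-1)/2$. Since $h\in K$, inequality \eqref{eq:hbound} then holds
with $c_w=0$.
\end{proof}

The Riemann--Roch space
\[
 \cL=\{a\in K:\ w(a)\ge-c_w\text{ for all }w\in V_K\}
\]
is a finite set.

Every $a\in K$ can be written uniquely as $\sum_{j=0}^{p-1}a_jz^j$ with
$a_j\in K^{(p)}$. Put $\tau(a)=a_{p-1}$. The map $\tau:K\to K^{(p)}$ is
$K^{(p)}$-linear, its kernel is $\{b':b\in K\}$, and the pairing
$(a,b)\mapsto\tau(ab)$ is nondegenerate. Also, $-\tau(a)$ is the $(p-1)$st
derivative of $a$. By \eqref{eq:der}, $\tau$ therefore maps $w$-adically bounded
sets to $w$-adically bounded sets, and $\tau(\cO_w)\subseteq\cO_w$ when
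$\delta_w=0$.

We next choose the twisting polynomial. For $u\in K$, write
\[
 f(T)=1+uT+z^2T^2\qquad\text{and}\qquad f(T)^m=\sum_{k=0}^{p-1}\gamma_kT^k.
\]
Note that $\gamma_0=1$ and $\gamma_1=mu$.

\begin{lemma}\label{lem:choice}
The element $u$ can be chosen so that the following hold.

{\rm(i)} The elements $\gamma_0,\ldots,\gamma_{p-1}$ form a basis of $K$ over
$K^{(p)}$.

{\rm(ii)} If $a\in\cL\setminus\{0\}$ and $b\in K$ satisfy
$\tau(b)=-\tau(a\gamma_1)$, then $v(b)<v(z)-c_v$ for all $v\in S$.
\end{lemma}

\begin{proof}
Let $D(u)$ be the determinant of $\gamma_0,\ldots,\gamma_{p-1}$ with respect to the
basis $1,z,\ldots,z^{p-1}$. It is a polynomial function on the $K^{(p)}$-vector
space $K$. For $u=2z$ we have $f(T)^m=(1+zT)^{p-1}$ and $\gamma_k=(-z)^k$, so
$D(2z)\ne0$. As $K^{(p)}$ is infinite and $\cL$ is finite, there is $u_0\in K$ such
that $D(u_0)\ne0$ and $\tau(au_0)\ne0$ for all $a\in\cL\setminus\{0\}$.

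Take $u=\lambda u_0$ with $\lambda\in K^{(p)}$. Then $D(\lambda u_0)$ is a nonzero
polynomial in $\lambda$, so (i) fails for only finitely many $\lambda$. For
$v\in S$, the set
\[
 \{\tau(b):\ b\in K,\ v(b)\ge v(z)-c_v\}
\]
is $v$-adically bounded. On the other hand, $\tau(a\gamma_1)=\lambda\cdot m\tau(au_0)$,
and $m\tau(au_0)\ne0$. Hence (ii) holds once $v(\lambda)$ is sufficiently negative
for all $v\in S$. Weak approximation supplies infinitely many such $\lambda$.
\end{proof}

Fix such a $u$. Let $\gamma_0^*,\ldots,\gamma_{p-1}^*$ be the basis dual to
$\gamma_0,\ldots,\gamma_{p-1}$ under the above pairing, so that
$a=\sum_k\tau(a\gamma_k)\gamma_k^*$ for all $a\in K$. Define
\[
 \hat a=-\sum_{k=1}^{p-1}\tau(a\gamma_k)\gamma_{k-1}^*
 \qquad\text{and}\qquad
 \cA=\{a\in\cL\setminus\{0\}:\ \tau(a)=0\}.
\]

Let $a\in\cA$. We have $\tau(a\gamma_0)=\tau(\hat a\gamma_{p-1})=0$, and
$\tau(a\gamma_k+\hat a\gamma_{k-1})=0$ for $1\le k\le p-1$. Thus every coefficient
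of the polynomial $(a+\hat aT)f(T)^m$ is a derivative. Choosing a primitive of
each coefficient, we obtain a polynomial $H_a$ over $K$ with
\begin{equation}\label{eq:H}
 H_a(T)'=(a+\hat aT)f(T)^m\qquad\text{for every }T\in K^{(p)}.
\end{equation}
Since $\tau(\hat a)=-\tau(a\gamma_1)$, Lemma \ref{lem:choice}(ii) gives
\begin{equation}\label{eq:large}
 v(\hat a)<v(z)-c_v\qquad\text{for all }v\in S.
\end{equation}

Choose a finite set $\Sigma\supsetneq S$ which contains the bad places of $E$, and
is so large that every $w\notin\Sigma$ satisfies
\[
 \delta_w=c_w=w(z)=0\qquad\text{and}\qquad
 u,\gamma_0^*,\ldots,\gamma_{p-1}^*\in\cO_w.
\]
The next lemma is the main step. The point is that $\cA$ does not depend on $T$.

\begin{lemma}[Finiteness of the descent classes]\label{lem:freeze}
The following holds for all sufficiently large $N$. Let $T\in K^{(p)}$ satisfy
$w(T)\ge N$ for all $w\in\Sigma$, and put $d=f(T)$. If $h\in K^\times$ satisfies
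$\tau(hd^m)=0$ and \eqref{eq:hbound}, then
\[
 h=a+\hat aT\qquad\text{for some }a\in\cA.
\]
\end{lemma}

\begin{proof}
Put $\beta_k=\tau(h\gamma_k)$. As $T\in K^{(p)}$, the condition $\tau(hd^m)=0$ reads
\begin{equation}\label{eq:relation}
 \sum_{k=0}^{p-1}\beta_kT^k=0.
\end{equation}
For $0\le k\le p$, set
\[
 \mu_k=\sum_{j=k}^{p-1}\beta_jT^{j-k}\in K^{(p)}.
\]
Then $\mu_0=\mu_p=0$ and $\beta_k=\mu_k-T\mu_{k+1}$. Let
$a=\sum_{k=0}^{p-1}\mu_k\gamma_k^*$. We have $\tau(a)=\mu_0=0$ and
$\hat a=-\sum_{k=0}^{p-1}\mu_{k+1}\gamma_k^*$. Therefore
\[
 a+\hat aT=\sum_{k=0}^{p-1}\beta_k\gamma_k^*=h.
\]
In particular $a\ne0$. It remains to prove that $w(a)\ge-c_w$ for every $w$.
\medskip

{\it Case} 1. $w\notin\Sigma$ and $w(T)\ge0$.
\medskip

Here $w(d)\ge0$, so $h\in\cO_w$ by \eqref{eq:hbound}. Hence all the $\beta_k$ and
$\mu_k$ lie in $\cO_w$, and so does $a$.
\medskip

{\it Case} 2. $w\notin\Sigma$ and $w(T)<0$.
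\medskip

Now $w(d)=2w(T)$, so $h/T\in\cO_w$ by \eqref{eq:hbound}. Thus
$\beta_j/T=\tau(\gamma_jh/T)\in\cO_w$ for all $j$. By \eqref{eq:relation},
\[
 \mu_k=-\sum_{j=0}^{k-1}\frac{\beta_j}T\,T^{j+1-k}.
\]
No exponent $j+1-k$ is positive, so $\mu_k\in\cO_w$. Again $a\in\cO_w$.
\medskip

{\it Case} 3. $w\in\Sigma$.
\medskip

For large $N$ we have $w(d)=0$, and hence $w(h)\ge-c_w$. Since $w(T)\ge0$, the
valuations of the $\beta_k$, of the $\mu_k$ and of $\hat a$ are then bounded below
by a constant independent of $N$, $T$ and $h$. So $w(\hat aT)\ge0$ once $N$ is
large enough, and $w(a)=w(h-\hat aT)\ge-c_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test} for odd $p$]
Define
\[
 G(X,Y_1,Y_2)=\prod_{i=1}^2\prod_{a\in\cA}
 \Bigl(\bigl(H_a(X^p)+Y_2^p\bigr)^2-f(X^p)^p\,g_i(Y_1)\rho_i(Y_1)^2\Bigr).
\]
Let $N$ be sufficiently large. Given $t\in K$, put $T=t^p$ and $d=f(T)$.

(a) Suppose that $w(t)\ge N$ for all $w\in\Sigma$. For each $w\in\Sigma$ the element
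$d$ is close to $1$, and so is a nonzero square in $K_w$. Apply Lemma
\ref{lem:point} to the character of $K(\sqrt d)/K$. We obtain $i\in\{1,2\}$ and
$x,y\in K$ such that $dy^2=g_i(x)$ and $(x,y\sqrt d)\notin\Fr(E_{i-1}(\Ks))$.

By Lemma \ref{lem:descent}, the element $h$ in \eqref{eq:h} is nonzero and
satisfies \eqref{eq:hbound}. Also $\tau(hd^m)=0$, because $hd^m$ is a derivative.
Lemma \ref{lem:freeze} now gives $h=a+\hat aT$ with $a\in\cA$. By \eqref{eq:h} and
\eqref{eq:H}, the elements $d^{m+1}y\rho_i(x)$ and $H_a(T)$ have the same
derivative. So
\[
 d^{m+1}y\rho_i(x)=H_a(T)+s^p\qquad\text{for some }s\in K.
\]
The square of the left side is $d^pg_i(x)\rho_i(x)^2$. Hence $G(t,x,s)=0$.

(b) Suppose that $v(t)\le-N$ for some $v\in S$. By \eqref{eq:large}, $\hat a\ne0$ for
every $a\in\cA$. As $N$ is large, we have
\begin{equation}\label{eq:vals}
 v(d)=2v(z)+2v(T)\quad\text{and}\quad v(a+\hat aT)=v(\hat a)+v(T)
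 \quad(a\in\cA).
\end{equation}
Assume that the factor of $G$ indexed by $(i,a)$ vanishes at $(t,x,s)$, where
$x,s\in K$. Put $r=H_a(T)+s^p$. Then $r'=(a+\hat aT)d^m\ne0$, so $r\ne0$. Since
$r^2=d^pg_i(x)\rho_i(x)^2$, it follows that $\rho_i(x)\ne0$. The element
\[
 y=\frac r{d^{m+1}\rho_i(x)}
\]
satisfies $dy^2=g_i(x)$, and \eqref{eq:h} gives $h=a+\hat aT$. From
\eqref{eq:hbound} and \eqref{eq:vals} we get $v(\hat a)\ge v(z)-c_v$. This
contradicts \eqref{eq:large}.
\end{proof}

\section{The test equation in the case $\ch(K)=2$}

In this section $p=2$. Let $d\in K$, choose $\theta\in\Ks$ with
$\theta^2+\theta=d$, and let $\chi$ be the character of $K(\theta)/K$. Negation on
$E_i$ is $(x,y)\mapsto(x,y+1)$. So the nonzero points of $E_i(\chi)$ are the points
$(x,y+\theta)$ with $x,y\in K$ and
\begin{equation}\label{eq:AS}
 y^2+y=g_i(x)+d.
\end{equation}

For $i\in\{1,2\}$ the coefficients of $g_i$ are squares. If $x'=0$, then $x$ is a
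square, and so is $y+\theta=(y+\theta)^2+g_i(x)$ in $\Ks$. Therefore
\begin{equation}\label{eq:kernel2}
 (x,y+\theta)\notin\Fr(E_{i-1}(\Ks))\ \Longrightarrow\ x'\ne0.
\end{equation}
Let $\ell_i\ne0$ and $k_i$ be the coefficients of $X^3$ and $X$ in $g_i$.
Differentiating \eqref{eq:AS}, we obtain
\begin{equation}\label{eq:ASder}
 (\ell_ix^2+k_i)x'=y'+d'.
\end{equation}

\begin{lemma}[Finiteness of the descent classes]\label{lem:freeze2}
There is a finite set $\cL\subseteq K$ with the following property. If
$i\in\{1,2\}$ and $d,x,y\in K$ satisfy \eqref{eq:AS}, and $w(d)\ge-1$ for all
$w\in V_K$, then $x'\in\cL$.
\end{lemma}

\begin{proof}
Suppose first that $\delta_w=w(\ell_i)=0$ and $g_i\in\cO_w[X]$, as is true for
almost all $w$. If $w(x)\ge0$, then $w(x')\ge0$ by \eqref{eq:der}. If $w(x)<0$, then
\eqref{eq:AS} gives $2w(y)=3w(x)$, and so $w(x)\le-2$. By \eqref{eq:der},
\[
 w(y')\ge\tfrac32w(x)-1\ge2w(x)\qquad\text{and}\qquad w(d')\ge-2\ge2w(x).
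\]
Since $w(\ell_ix^2+k_i)=2w(x)$, equation \eqref{eq:ASder} again gives $w(x')\ge0$.

Now let $w$ be one of the remaining places. There is a constant $C$, independent
of $d$, $x$ and $y$, such that for all sufficiently negative $w(x)$ we have
\[
 w(\ell_ix^2+k_i)=2w(x)+w(\ell_i)\qquad\text{and}\qquad
 w(y'+d')\ge\tfrac32w(x)-C.
\]
So \eqref{eq:ASder} gives $w(x')\ge0$ whenever $w(x)$ is below some fixed bound.
When $w(x)$ is not below that bound, \eqref{eq:der} bounds $w(x')$ from below.
Hence $x'$ lies in a fixed Riemann--Roch space, which is finite.
\end{proof}

Let $\cA$ be the set of nonzero squares in $\cL$. Each $x\in K$ has the form
$az+s^2$ with $a\in K^{(2)}$ and $s\in K$, and then $x'=a$.

The field $K^{(2)}$ is a plane over the infinite field $K^{(4)}$, so it is not a
finite union of lines. We may thus fix $r\in K^{(2)}$ with
\begin{equation}\label{eq:r}
 r\notin\ell_iaK^{(4)}\qquad\text{for all }i\in\{1,2\}\text{ and }a\in\cA.
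\end{equation}

\begin{lemma}[Local obstruction]\label{lem:obstruction2}
There is $\lambda\in K^\times$ with the following property. If $d\in K$ and
$v(d-rz\lambda^4)\ge0$ for some $v\in S$, then \eqref{eq:AS} has no solution with
$i\in\{1,2\}$, $x,y\in K$ and $x'\in\cA$.
\end{lemma}

\begin{proof}
Fix $v\in S$, $i\in\{1,2\}$ and $a\in\cA$, and let $|\cdot|$ be an absolute value
attached to $v$. Write $r/(\ell_ia)=b^2$ with $b\in K$. By \eqref{eq:r}, $b$ is not a
square in $K$. So $b'\ne0$, and $b$ is not a square in $K_v$ either. Hence the form
$\ell_iaX^4+rY^4$ has no nontrivial zero over $K_v$. As $\mathbb P^1(K_v)$ is
compact, there is $c>0$ such that
\begin{equation}\label{eq:aniso}
 |\ell_ias^4+r\lambda^4|\ge c\max(|s|,|\lambda|)^4
 \qquad\text{for all }s,\lambda\in K_v.
\end{equation}

Suppose that $|\lambda|\ge1$, that $|d-rz\lambda^4|\le1$, and that \eqref{eq:AS} holds
with $x=az+s^2$. Put $M=\max(|s|,|\lambda|)$. In the estimates below, the implied
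constants do not depend on $\lambda$, $d$, $s$ or $y$. By \eqref{eq:AS} we have
$|y^2+y|=O(M^6)$. Thus $|y|=O(M^3)$, and $|y'|=O(M^3)$ by \eqref{eq:der}. Equation
\eqref{eq:ASder} can be written as
\[
 \ell_ias^4+r\lambda^4=y'+(d-rz\lambda^4)'+(\ell_ia^2z^2+k_i)a,
\]
and its right side has absolute value $O(M^3)$. Comparison with \eqref{eq:aniso}
shows that $M$, and hence $|\lambda|$, is bounded.

There are only finitely many triples $(v,i,a)$. So any $\lambda$ with $v(\lambda)$
sufficiently negative for all $v\in S$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test} for $p=2$]
Fix $\lambda$ as in Lemma \ref{lem:obstruction2}, and put $u=rz\lambda^4$. Choose a
finite set $\Sigma\supsetneq S$ containing the bad places of $E$, such that
$\delta_w=0$ and $z,u\in\cO_w$ for all $w\notin\Sigma$. Define
\[
 G(X,Y_1,Y_2)=\prod_{i=1}^2\prod_{a\in\cA}
 \Bigl((X^2+z)\bigl(Y_2^2+Y_2+g_i(az+Y_1^2)\bigr)+uX^2\Bigr).
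\]
For $t\in K$ we have $t^2+z\ne0$, because $z$ is not a square. Put
\[
 d=\frac{ut^2}{t^2+z}.
\]
Then $G(t,Y_1,Y_2)$ has a zero in $K^2$ exactly when \eqref{eq:AS} has a solution
with $i\in\{1,2\}$, $x,y\in K$ and $x'\in\cA$. Let $N$ be sufficiently large.

(a) Suppose that $w(t)\ge N$ for all $w\in\Sigma$. For $w\in\Sigma$ we then have
$w(d)>0$, so $\chi_w$ is trivial by Hensel's lemma. By Lemma \ref{lem:point} and
\eqref{eq:kernel2}, equation \eqref{eq:AS} has a solution with $i\in\{1,2\}$ and
$x'\ne0$.

Let $w\notin\Sigma$. If $w(t)<0$, then $w(d)=w(u)\ge0$. If $w(t)\ge0$, then the
identity $(t^2+z)'=1$ and \eqref{eq:der} give $w(t^2+z)\le1$, so $w(d)\ge-1$. Thus
Lemma \ref{lem:freeze2} applies, and $x'\in\cL$. Since $x'$ is a nonzero square, it
lies in $\cA$.

(b) Suppose that $v(t)\le-N$ for some $v\in S$. Then $d-u=uz/(t^2+z)$ lies in
$\cO_v$. By Lemma \ref{lem:obstruction2}, $G(t,Y_1,Y_2)$ has no zero in $K^2$.
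\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:open}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Sigma$, $N$ and $G$ from Proposition \ref{prop:test}. By weak approximation,
choose $\kappa\in K$ with $w(\kappa)=N$ for all $w\in\Sigma$, and choose $Q\in K[X]$
of degree $2N$ with the following properties.

(i) For $v\in S$, every coefficient of $Q-1$ has valuation at least $2N$.

(ii) For $w\in\Sigma\setminus S$, the polynomial $Q$ lies in $\cO_w[X]$, and its
reduction is irreducible of degree $2N$.

For $w\in\Sigma\setminus S$ and $x\in K$, property (ii) gives
$w(Q(x))=2N\min(0,w(x))$. Since $\Sigma\ne S$, the polynomial $Q$ has no root in
$K$. Put
\[
 \xi(x)=\frac{\kappa x^{2N}}{Q(x)}.
\]
Then $w(\xi(x))\ge N$ for all $x\in K$ and all $w\in\Sigma\setminus S$.

Let $v\in S$. If $v(x)\ge0$, then $v(Q(x))=0$ by (i), and so $v(\xi(x))\ge N$. If
$v(x)<0$, then (i) gives
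\[
 v(Q(x))\ge\min\bigl(0,\,2N+2Nv(x)\bigr)=2N+2Nv(x),
\]
and so $v(\xi(x))\le-N$.

Thus $t=\xi(x)$ falls under Proposition \ref{prop:test}(a) when $x\in R_S$, and
under Proposition \ref{prop:test}(b) when $x\notin R_S$. The polynomial
\[
 F(X,Y_1,Y_2)=Q(X)^{\deg_XG}\,G\bigl(\xi(X),Y_1,Y_2\bigr)
\]
therefore has the required property.

By \cite[Theorem~2.6]{Daans}, an infinite proper subring of $K$ that is
diophantine with one unknown is the field of $p^k$th powers for some $k$. The ring
$R_S$ is infinite and is not a field, so one unknown does not suffice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Choose $\pi\in K$ with $v(\pi)=1$ for all $v\in S$. By compactness and weak
approximation, there are $k\ge0$ and $b_1,\ldots,b_l\in K^n$ such that
\[
 U\cap K^n=\bigcup_{j=1}^l\bigl(b_j+\pi^kR_S^n\bigr).
\]
By \cite[Proposition~4.8]{Daans}, there is a polynomial $P\in K[X_1,\ldots,X_n]$
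such that, for $x\in K^n$, we have $P(x)\in R_S$ if and only if $x\in R_S^n$. With
$F$ as in Theorem \ref{thm:main}, a point $x\in K^n$ therefore lies in $U$ if and
only if
\[
 \exists y_1,y_2\in K\ \biggl[\ \prod_{j=1}^l
 F\bigl(P(\pi^{-k}(x-b_j)),y_1,y_2\bigr)=0\ \biggr].\qedhere
\]
\end{proof}

\end{document}
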